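\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\vr}{\varrho}
\newcommand{\vu}{{\bf v}}
\newcommand{\vm}{{\bf m}}
\newcommand{\vV}{{\bf V}}
\newcommand{\bfphi}{\boldsymbol{\varphi}}
\newcommand{\Div}{{\rm div}_x\,}
\newcommand{\Grad}{\nabla_x}
\newcommand{\Del}{\Delta_x}
\newcommand{\Ov}[1]{\overline{#1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dt}{\,{\rm d}t}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
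\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\esssup}{\operatorname*{ess\,sup}}

\begin{document}

\title{On compressible viscoelastic rate-type fluids with stress--diffusion and a small adiabatic exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the system of Bul\'{\i}\v{c}ek, Feireisl and M\'alek for a compressible viscoelastic rate-type fluid with stress diffusion. Its weak solvability was known for the pressure $a\vr^\gamma$ with $\gamma>3$. We construct global weak solutions for large finite energy data if $\gamma>9/8$ in three dimensions, and for every $\gamma>1$ in dimensions one and two. The three-dimensional range is the one recently reached by Liu and Zhang for Newtonian fluids. In the present model the stress is not known to be square integrable and the effective viscosity is unbounded. These difficulties are resolved by a trace estimate for the elastic stress in a moving frame and by a renormalization that couples the density with the elastic strain.
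\end{abstract}

\section{Introduction}

The aim of this paper is to extend the existence theory for compressible viscoelastic rate-type fluids with stress diffusion to small adiabatic exponents. We consider the model derived by Bul\'{\i}\v{c}ek, Feireisl and M\'alek \cite{BFM}, in which the elastic strain is a scalar multiple $b\I$ of the identity. They solved the spatially periodic problem for the pressure $a\vr^\gamma$ with $\gamma>3$, and suggested that the range $\gamma>N/2$ might be accessible in dimension $N$. As far as we know, their result has not been improved. We prove existence for $\gamma>9/8$ if $N=3$, and for all $\gamma>1$ if $N\le2$.

For \emph{Newtonian} fluids in three dimensions, weak solutions were obtained by Lions \cite{LI} for $\gamma\ge9/5$ and by Feireisl, Novotn\'y and Petzeltov\'a \cite{FNP} for $\gamma>3/2$. The latter bound was passed only recently, with ideas from Serre's compensated integrability \cite{SE}. Hong, Peng and Zhu \cite{HPZ} reached $\gamma>4/3$ on the torus, and Liu and Zhang \cite{LZ} reached $\gamma>9/8$ on $R^3$. We follow the plan of \cite{LZ}: a determinant estimate for a projected tensor bounds the momentum in $L^2(0,T;H^{-1+s})$ with $s>0$, and this bound yields compactness. The threshold $9/8$ and the exponent in \eqref{mom} first appeared there. Projections of the equations had been used earlier by Plotnikov and Weigant \cite{PW}.

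Two features of the viscoelastic model are not covered by these works. First, the determinant estimate of \cite{LZ} admits a square integrable stress, whereas the elastic stress contains the product $b\Del b$, which the energy bounds in $L^{5/3}$ only. We control it through a maximal function of $b$ along straight lines in space--time (Lemma \ref{Ltrace}). We also replace the covering argument of \cite{LZ} by the pointwise inequality \eqref{sup}.

Second, the effective viscosity found in \cite{BFM} grows like $b^2$. Feireisl's method \cite{EF} then controls the density oscillations in $L^{5\gamma/3}$, which falls short of the required $L^2$ if $\gamma<6/5$. We therefore renormalize in the variable $\vr(1+b)^{3/2}$. Its rate of change along the flow contains a factor $(1+b)^{-1}$ that compensates for the loss. The truncations are then removed by dominated convergence, with the variance of the Young measure as a majorant, a device taken from Yu \cite{YU}.

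The main result is stated in Section \ref{M}. Section \ref{AP} collects the energy bounds and Section \ref{MO} contains the momentum estimate. The pressure estimates and the effective viscous flux identity are derived in Section \ref{PP}, and sequential stability in Section \ref{S}. The solutions are constructed in Section \ref{AS}.

\section{Mathematical model, main result}\label{M}

The unknowns are the density $\vr$, the velocity $\vu$ and the spherical elastic strain $b$. They are defined in $Q=(0,T)\times\Omega$, where $\Omega=R^N/Z^N$ and $N\le 3$. Any other period is reduced to this one by scaling. We write $\vm=\vr\vu$, $H^k=W^{k,2}(\Omega)$, and $L^pY$ for $L^p(0,T;Y)$. Sobolev and Bernstein inequalities are used with the three-dimensional exponents, and hold a fortiori if $N\le2$.

\subsection{Field equations, constitutive relations}

The system derived in \cite{BFM} is
\begin{align}
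\partial_t\vr+\Div(\vr\vu)&=0,\label{M1}\\
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)&+\Grad\Big(p_{\rm fl}(\vr)+p_{\rm el}(b)+\frac23\sigma b\Del b\Big)\notag\\
&=\Div\mathbb S-\sigma\Div\Big(\Grad b\otimes\Grad b-\frac12|\Grad b|^2\I\Big),\label{M2}\\
\partial_tb+\vu\cdot\Grad b+\frac1\nu\big(e'(b)-\sigma\Del b\big)&=\frac23b\,\Div\vu,\label{M3}
\end{align}
with the initial conditions
\begin{equation}\label{IC}
\vr(0,\cdot)=\vr_0,\qquad(\vr\vu)(0,\cdot)=\vm_0,\qquad b(0,\cdot)=b_0.
\end{equation}
Here
\[
\mathbb S=\mu\Big(\Grad\vu+(\Grad\vu)^T-\frac23\Div\vu\,\I\Big)+\lambda\Div\vu\,\I,\qquad p_{\rm el}(b)=-e(b)-\frac23be'(b),
\]
and $\mu,\nu,\sigma>0$, $\lambda\ge0$ are constants. As in \cite{BFM},
\begin{equation}\label{hyp}
p_{\rm fl}(\vr)=a\vr^\gamma,\quad\Psi(\vr)=\frac a{\gamma-1}\vr^\gamma,\quad e(b)=a_1b^\alpha-a_2\log b,\qquad a,a_1,a_2>0,\ \alpha\ge1.
\end{equation}
It is convenient to set
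\[
w=e'(b)-\sigma\Del b,\quad\K=\Big(e(b)+\frac\sigma2|\Grad b|^2\Big)\I-\sigma\Grad b\otimes\Grad b,\quad\G=\mathbb S+\frac23bw\,\I+\K.
\]
Then $\Div\K=w\Grad b$, and \eqref{M2}, \eqref{M3} become
\begin{align}
\partial_t\vm+\Div(\vm\otimes\vu)+\Grad p_{\rm fl}(\vr)&=\Div\G,\label{N2}\\
\partial_tb+\vu\cdot\Grad b&=\frac23b\,\Div\vu-\frac w\nu.\label{N3}
\end{align}

\subsection{Weak solutions, main result}

We use the notion of solution from \cite{BFM}, with the function spaces spelled out.

\begin{Definition}\label{D1}
A triple $[\vr,\vu,b]$ is a \emph{dissipative weak solution} of (\ref{M1}--\ref{IC}) if:
\begin{itemize}
\item $\vr\ge0$ and $b>0$ a.e., $\vr\in L^\infty L^\gamma$, $\vu\in L^2H^1$, $b\in L^2H^2\cap C([0,T];L^2)$, $e'(b)\in L^2(Q)$;
\item for all test functions $\varphi$, $\bfphi$ of class $C^1_c([0,T)\times\Omega)$,
\begin{gather*}
\int_Q\big(\vr\partial_t\varphi+\vr\vu\cdot\Grad\varphi\big)=-\int_\Omega\vr_0\varphi(0,\cdot),\\
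\int_Q\Big(\vr\vu\cdot\partial_t\bfphi+\big(\vr\vu\otimes\vu+p_{\rm fl}(\vr)\I-\G\big):\Grad\bfphi\Big)=-\int_\Omega\vm_0\cdot\bfphi(0,\cdot);
\end{gather*}
\item equation \eqref{N3} holds a.e., and $b(0,\cdot)=b_0$;
\item for a.a. $t\in(0,T)$,
\begin{equation}\label{EI}
\int_\Omega\Big[\frac12\vr|\vu|^2+\Psi(\vr)+\frac\sigma2|\Grad b|^2+e(b)\Big](t,\cdot)+\int_0^t\!\!\int_\Omega\Big(\mathbb S:\Grad\vu+\frac{w^2}\nu\Big)\le E_0,
\end{equation}
where $E_0=\int_\Omega\big[\frac{|\vm_0|^2}{2\vr_0}+\Psi(\vr_0)+\frac\sigma2|\Grad b_0|^2+e(b_0)\big]$.
\end{itemize}
\end{Definition}

\begin{Theorem}\label{Tmain}
Assume \eqref{hyp} with
\[
\gamma>\frac98\ \mbox{ if }N=3,\qquad\gamma>1\ \mbox{ if }N=1,2.
\]
Let the initial data satisfy
\begin{gather*}
0\le\vr_0\in L^\gamma(\Omega),\qquad M=\int_\Omega\vr_0>0,\qquad\int_\Omega\frac{|\vm_0|^2}{\vr_0}<\infty,\\
0<b_0\in W^{1,2}(\Omega)\cap L^\alpha(\Omega),\qquad\log b_0\in L^1(\Omega).
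\end{gather*}
Then for every $T>0$ problem (\ref{M1}--\ref{IC}) has a dissipative weak solution. The continuity equation holds also in the renormalized sense \eqref{ren}. If $N=3$, then
\begin{equation}\label{mom}
\vr\vu\in L^2(0,T;H^{-1+s})\quad\mbox{for all}\quad s<\frac{8\gamma-9}{8\gamma+2}.
\end{equation}
\end{Theorem}

As usual, $\vm_0=0$ where $\vr_0=0$. The condition $M>0$ is needed for the velocity estimate, and is implicit in \cite{BFM} as well. If $b$ is deleted throughout, the proof gives the periodic counterpart of the Newtonian existence theorem of \cite{LZ}.

We do not settle the range $1<\gamma\le9/8$ for $N=3$, which to our knowledge is open for Newtonian fluids too. The restriction on $\gamma$ enters only in Section \ref{MO}. All other steps are proved for every $\gamma>1$.

\section{Energy estimates and {\it a priori} bounds}\label{AP}

Fix $\beta=\gamma+6$. For $0<\delta\le1$ put
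\[
p_\delta(\vr)=a\vr^\gamma+\delta\vr^\beta,\qquad\Psi_\delta(\vr)=\Psi(\vr)+\frac\delta{\beta-1}\vr^\beta.
\]
A \emph{$\delta$-solution} is a triple satisfying Definition \ref{D1} with $p_\delta$, $\Psi_\delta$ in place of $p_{\rm fl}$, $\Psi$. We abbreviate $p=p_\delta(\vr)$. In Sections \ref{AP}--\ref{S}, constants depend on $T$, $M$, the coefficients and an upper bound for the initial energy, but not on $\delta$.

We call $B\in C^1([0,\infty))$ a \emph{truncation} if $B(y)$ and $(1+y)B'(y)$ are bounded, and we write
\[
B^\sharp(y)=B(y)-yB'(y).
\]
A $\delta$-solution has $\vr\in L^\infty L^\beta$. Hence $\vm\in L^2(Q)$, and by the theory of DiPerna and Lions \cite{DL},
\begin{equation}\label{ren}
\partial_tB(\vr)+\Div(B(\vr)\vu)=B^\sharp(\vr)\Div\vu\quad\mbox{in }\mathcal D'(Q)
\end{equation}
for every truncation $B$.

Since $e(b)\ge c(b^\alpha+|\log b|)-C$ and $\int_\Omega\mathbb S:\Grad\vu\ge\mu\int_\Omega|\Grad\vu|^2$, the energy inequality gives
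\begin{gather}
\esssup_{t\in(0,T)}\int_\Omega\big(\vr|\vu|^2+p+|\Grad b|^2+b^\alpha+|\log b|\big)\le C,\label{A1}\\
\|\vu\|_{L^2H^1}+\|w\|_{L^2(Q)}\le C.\label{A2}
\end{gather}
To bound the mean value $\langle\vu\rangle$ in \eqref{A2}, use the conservation of mass and the $L^\gamma$ bound to choose $k$ with $\int_\Omega\min\{\vr,k\}\ge M/2$. Then $\frac M2|\langle\vu\rangle|\le\int_\Omega\vr|\vu|+k\int_\Omega|\vu-\langle\vu\rangle|$.

Next,
\[
\int_\Omega w^2=\int_\Omega\big(e'(b)^2+\sigma^2|\Del b|^2+2\sigma e''(b)|\Grad b|^2\big).
\]
The integration by parts is justified by cutting off the argument of $e'$ at the levels $1/k$ and $k$. Therefore
\begin{equation}\label{A3}
\|b\|_{L^2H^2}+\|e'(b)\|_{L^2(Q)}+\|\log b\|_{L^2H^1}+\|b^{\alpha/2}\|_{L^2H^1}\le C.
\end{equation}
For $\alpha=1$ the last bound follows from $|\Grad b|^2/b=|\Grad b||\Grad\log b|$. By interpolation, $\Grad b$ and $b^{\alpha/2}$ are bounded in $L^{10/3}(Q)$, and $b$ is bounded in $L^{10}(Q)$. Using also \eqref{N3}, we get
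\begin{equation}\label{A4}
\|\K\|_{L^{5/3}(Q)}+\|bw\|_{L^{5/3}(Q)}+\|\G\|_{L^{5/3}(Q)}+\|\partial_tb\|_{L^2L^{3/2}}\le C.
\end{equation}

\begin{Lemma}\label{Lb}
Let $\vu_n$, $b_n>0$ satisfy \eqref{N3} and, uniformly in $n$, the bounds on $\vu$ and $b$ in (\ref{A1}--\ref{A4}). Then, for a subsequence, $\vu_n\to\vu$ weakly in $L^2H^1$, and $b_n\to b$ in $C([0,T];L^2)\cap L^2H^1$ and a.e. The limit satisfies $b>0$ a.e. and \eqref{N3}. Moreover,
\[
w_n\to w\mbox{ weakly in }L^2(Q),\quad\K_n\to\K\mbox{ in }L^{3/2}(Q),\quad\G_n\to\G\mbox{ weakly in }L^{5/3}(Q).
\]
\end{Lemma}

\begin{proof}
The strong convergence of $b_n$ follows from the Aubin--Lions lemma. We may assume that $b_n$ and $\Grad b_n$ converge a.e. Fatou's lemma applied to $|\log b_n|$ gives $b>0$. Thus $e'(b_n)$ and $\K_n$ converge a.e., and we conclude by \eqref{A3}, \eqref{A4}. Each of the remaining products has one strongly convergent factor.
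\end{proof}

\section{Momentum estimates}\label{MO}

\begin{Proposition}\label{Pm}
Let $\gamma$ be as in Theorem \ref{Tmain}. There is $s\in(0,1)$ such that all $\delta$-solutions satisfy
\begin{equation}\label{ms}
\|\vm\|_{L^2H^{-1+s}}\le C.
\end{equation}
If $N=3$, any $0<s<(8\gamma-9)/(8\gamma+2)$ is admissible.
\end{Proposition}

If $N\le2$, then $\vu$ is bounded in $L^2L^q$ for all finite $q$. Hence $\vm$ is bounded in $L^2L^r$ for some $r\in(1,2)$, and $L^r\subset H^{-1+s}$ with $s=2-2/r$. In the rest of this section $N=3$.

For $\vV\in R^3$ we write $\tilde f(t,x)=f(t,x+t\vV)$. We denote by $P_j$, $j\ge0$, the Littlewood--Paley projections. Throughout, $0<\ell\le1$ and $L=\log(3/\ell)$.

\subsection{The stress in a moving frame}

A continuous function $\omega$ on $\Omega$ is called an \emph{$\ell$-weight} if
\[
0\le\omega\le\frac1\ell,\qquad\int_{|y-x|<r}\omega(y)\,{\rm d}y\le r^2\quad\mbox{for all }x\in R^3,\ 0<r\le1.
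\]
In particular, $\int_\Omega\omega\le1$.

\begin{Lemma}\label{Ltrace}
For every $\delta$-solution there is $\vV$, $|\vV|\le1$, such that
\[
\int_0^T\!\!\int_\Omega|\tilde\G|\,\omega\le CL^{1/2}\quad\mbox{for all $\ell$ and all $\ell$-weights }\omega.
\]
\end{Lemma}

\begin{proof}
\emph{Step 1.} Let $\|f\|_\omega^2=\int_\Omega|f|^2\omega$. We have $P_jf=k_j*P_jf$, where $k_j=2^{3j}k(2^j\cdot)$ and $k$ is an even Schwartz function on $R^3$. Hence $|P_jf|^2\le C|k_j|*|P_jf|^2$. Covering $R^3$ by balls of radius $2^{-j}$, we find $|k_j|*\omega\le C2^j$. Thus
\begin{equation}\label{tr1}
\|P_jf\|_\omega\le C\min\{2^j,\ell^{-1}\}^{1/2}\|P_jf\|_{L^2}.
\end{equation}
Summation over $j$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{tr2}
\|f\|_\omega\le C\|f\|_{H^1},\qquad\|f\|_\omega\le CL^{1/2}\|f\|_{H^{1/2}}.
\end{equation}
By the first of these inequalities and \eqref{A3}, for any $\vV$,
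\begin{equation}\label{tr3}
\int_0^T\!\!\int_\Omega|\tilde\K|\,\omega\le C\int_0^T\Big(\|\Grad b\|_{H^1}^2+\|b^{\alpha/2}\|_{H^1}^2+\|\log b\|_{H^1}\Big)\dt\le C.
\end{equation}

\emph{Step 2.} We choose $\vV$ by the classical averaging argument, cf. \cite{GLPS}. Let $u=|\Grad\vu|+|w|$ and $U_\vV=\int_0^T\tilde u\dt$. The Fourier coefficients of $U_\vV$ are $\int_0^T\hat u(t,\xi)\exp(2\pi it\,\xi\cdot\vV)\dt$, $\xi\in Z^3$. For $\xi\ne0$, Plancherel's theorem in time yields
\[
\int_{|\vV|\le1}|\hat U_\vV(\xi)|^2\,{\rm d}\vV\le\pi\int_R\Big|\int_0^T\hat u(t,\xi)\exp(2\pi it|\xi|y)\dt\Big|^2{\rm d}y=\frac\pi{|\xi|}\int_0^T|\hat u(t,\xi)|^2\dt.
\]
Hence $\int_{|\vV|\le1}\|U_\vV\|_{H^{1/2}}^2\,{\rm d}\vV\le C\|u\|_{L^2(Q)}^2$. We fix $\vV$, $|\vV|\le1$, with $\|U_\vV\|_{H^{1/2}}\le C$. By \eqref{tr2},
\begin{equation}\label{tr4}
\|U_\vV\|_\omega\le CL^{1/2}.
\end{equation}

\emph{Step 3.} Put $b^*(x)=\esssup_t\tilde b(t,x)$. By \eqref{A3} and \eqref{A4}, $\tilde b$ is bounded in $L^2H^2$ and $\partial_t\tilde b$ in $L^2L^{3/2}$. Bernstein's inequality gives
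\[
\|P_j\tilde b\|_{L^2(Q)}\le C2^{-2j},\qquad\|P_j\partial_t\tilde b\|_{L^2(Q)}\le C2^{j/2}.
\]
The fundamental theorem of calculus in $t$ and \eqref{tr1} then imply
\[
\Big\|\sup_t|P_j\tilde b|\Big\|_\omega^2\le\int_0^T\Big(\frac1T\|P_j\tilde b\|_\omega^2+2\|P_j\tilde b\|_\omega\|P_j\partial_t\tilde b\|_\omega\Big)\dt\le C2^j2^{-2j}2^{j/2}=C2^{-j/2}.
\]
Summing the square roots, we obtain $\|b^*\|_\omega\le C$. Finally, $|\G|\le C(1+b)u+|\K|$, so that
\[
\int_0^T\!\!\int_\Omega|\tilde\G|\,\omega\le C\|1+b^*\|_\omega\|U_\vV\|_\omega+\int_0^T\!\!\int_\Omega|\tilde\K|\,\omega.
\]
The claim follows from \eqref{tr3} and \eqref{tr4}.
\end{proof}

\subsection{Determinant estimate}

Let $\eta(x)=c\exp(-\sqrt{1+|x|^2})$ with $\int_{R^3}\eta=1$, and let $f_\ell$ be the spatial convolution of $f$ with $\ell^{-3}\eta(\cdot/\ell)$. Since $|\nabla\eta|\le\eta$,
\begin{equation}\label{eta}
|\Grad f_\ell|\le C\ell^{-1}|f|_\ell,\qquad\|f_\ell\|_{L^\infty}\le C\ell^{-3}\|f\|_{L^1(\Omega)}.
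\end{equation}
Take $\vV$ from Lemma \ref{Ltrace}. In the moving frame,
\begin{equation}\label{gal}
\partial_t\tilde\vr+\Div\big(\tilde\vr(\tilde\vu-\vV)\big)=0,\qquad\partial_t\tilde\vm+\Div\big(\tilde\vm\otimes(\tilde\vu-\vV)+\tilde p\,\I\big)=\Div\tilde\G.
\end{equation}
We define the following smooth functions of $x$:
\[
\A=\I+\int_0^T\big[\tilde\vr(\tilde\vu-\vV)\otimes(\tilde\vu-\vV)+\tilde p\,\I\big]_\ell\dt,\qquad\mathcal P=\int_0^T\tilde p_\ell\dt,\qquad\mathcal G=\int_0^T|\tilde\G|_\ell\dt.
\]
The tensor $\A$ is symmetric, $\A\ge(1+\mathcal P)\I$, and $\int_\Omega\tr\A\le C$. Subtract $\vV$ times the first equation in \eqref{gal} from the second, mollify and integrate in time. This gives
\begin{equation}\label{divA}
\Div\A=\Div\int_0^T\tilde\G_\ell\dt+{\bf r},\qquad{\bf r}=-\big[\tilde\vm_\ell-\tilde\vr_\ell\vV\big]_{t=0}^{t=T},\qquad\|{\bf r}\|_{L^1}\le C.
\end{equation}

\begin{Lemma}\label{Ldet}
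We have $\Sigma:=\int_\Omega(\det\A)^{1/2}\le CL^{3/4}$.
\end{Lemma}

\begin{proof}
We use the test function of Serre \cite{SE}. For any smooth $f>0$ on $\Omega$ with $\int_\Omega f=1$, there is a smooth periodic $\chi$ such that
\[
\mathbb H=\I+\Grad^2\chi>0,\qquad\det\mathbb H=f,
\]
see Li \cite{YL}. Take $f=(\det\A)^{1/2}/\Sigma$. By the arithmetic--geometric mean inequality,
\[
\A:\mathbb H\ge3(\det\A\det\mathbb H)^{1/3}=3\Sigma^{-1/3}(\det\A)^{1/2}.
\]
Integrating and using \eqref{divA}, we get
\[
3\Sigma^{2/3}\le\int_\Omega\tr\A-\int_\Omega{\bf r}\cdot\Grad\chi+\int_0^T\!\!\int_\Omega\tilde\G_\ell:\Grad^2\chi.
\]
Since $\chi$ is periodic and $\partial_i^2\chi\ge-1$, we have $|\partial_i\chi|\le1$. Since $\mathbb H>0$, we have $|\Grad^2\chi|\le5+\Del\chi$. The divergence theorem bounds the integral of $5+\Del\chi$ over a ball of radius $r\le1$ by $Cr^2$. Also $(5+\Del\chi)_\ell\le C/\ell$ by \eqref{eta}. Thus $(5+\Del\chi)_\ell/C$ is an $\ell$-weight, and Lemma \ref{Ltrace} yields
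\[
3\Sigma^{2/3}\le C+\int_0^T\!\!\int_\Omega|\tilde\G|\,(5+\Del\chi)_\ell\le CL^{1/2}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{Pm}}

We have $|\vm|+|\vm||\vu-\vV|\le C(\vr|\vu-\vV|^2+p+1)$. Hence the second equation in \eqref{gal} and \eqref{eta} give, at every point $x$,
\begin{equation}\label{sup}
\sup_t|\tilde\vm_\ell|\le\int_0^T\Big(\frac1T|\tilde\vm_\ell|+|\partial_t\tilde\vm_\ell|\Big)\dt\le\frac C\ell(\tr\A+\mathcal G).
\end{equation}
All eigenvalues of $\A$ are at least $\mathcal P$. Therefore $\mathcal P^2\tr\A\le3\det\A$ and $\mathcal P^3\le\det\A$. Moreover, $\mathcal P\mathcal G^{1/2}\le\mathcal P^{3/2}+\mathcal G^{3/2}$, and $\|\mathcal G\|_{L^{3/2}}\le C$ by \eqref{A4}. Jensen's inequality $a(\vr_\ell)^\gamma\le p_\ell$, \eqref{sup} and Lemma \ref{Ldet} now give
\begin{equation}\label{key}
a\int_Q(\vr_\ell)^\gamma|\vm_\ell|^{1/2}\le\int_\Omega\mathcal P\sup_t|\tilde\vm_\ell|^{1/2}\le C\ell^{-1/2}\int_\Omega\mathcal P(\tr\A+\mathcal G)^{1/2}\le C\ell^{-1/2}L^{3/4}.
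\end{equation}

By the Cauchy--Schwarz inequality, \eqref{eta} and \eqref{A1},
\[
|\vm_\ell|^2\le\vr_\ell\,(\vr|\vu|^2)_\ell\le C\ell^{-3}\vr_\ell.
\]
Let $R>0$. The first inequality shows that the integral of $|\vm_\ell|^2$ over $\{\vr_\ell\le R\}$ is at most $CR$. On $\{\vr_\ell>R\}$, the second one gives
\[
|\vm_\ell|^2\le C(\ell^{-3}\vr_\ell)^{3/4}|\vm_\ell|^{1/2}\le C\ell^{-9/4}R^{3/4-\gamma}(\vr_\ell)^\gamma|\vm_\ell|^{1/2}.
\]
Using \eqref{key} and choosing $R=\ell^{-11/(4\gamma+1)}$, we obtain
\[
\|\vm_\ell\|_{L^2(Q)}^2\le C\big(R+\ell^{-11/4}R^{3/4-\gamma}L^{3/4}\big)\le C\ell^{-11/(4\gamma+1)}L^{3/4}.
\]
Since $|\hat\eta|\ge1/2$ near the origin, Plancherel's theorem gives
\[
\|\vm\|_{L^2H^{-1+s}}^2\le C\sum_{j\ge0}2^{-2j(1-s)}\|\vm_{2^{-j}}\|_{L^2(Q)}^2.
\]
The series is bounded if $2(1-s)>11/(4\gamma+1)$, that is, if $s<(8\gamma-9)/(8\gamma+2)$.\qed

\section{The effective viscous flux identity and pressure estimates}\label{PP}

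In this section and the next, $\gamma>1$ is arbitrary, and we assume \eqref{ms} for some $s\in(0,1)$. We fix
\[
q>\frac3s,\qquad\frac1r=\frac12+\frac1q,\qquad\vartheta=\frac12\Big(s-\frac3q\Big)>0.
\]
We write $f^\tau=\exp(\tau\Del)f$ and $\mathcal R=\Grad^2\Del^{-1}$. The effective viscous flux is
\[
F=p-\Lambda_0\Div\vu-\frac23bw,\qquad\Lambda_0=\frac43\mu+\lambda.
\]

\begin{Lemma}\label{Lflux}
Let $f\in L^\infty(Q)$ vanish for $t$ near $0$ and $T$, and let $\partial_tf+\Div(f\vu)=g\in L^2(Q)$. Then, for $0<\tau\le1$,
\begin{equation}\label{fl}
\Big|\int_Q\Big(F(f-f^\tau)-\K:\mathcal R(f-f^\tau)\Big)\Big|\le C\tau^\vartheta\big(\|f\|_{L^\infty L^q}+\|g\|_{L^2L^r}\big).
\end{equation}
\end{Lemma}

\begin{proof}
For $0<\kappa\le1$, the field $\Grad f^\kappa$ is smooth in $x$ and of class $W^{1,2}$ in $t$. Testing the momentum equation with it, we get
\begin{equation}\label{test}
\int_Q(p\,\I-\G):\Grad^2f^\kappa=-\int_Q\vm\cdot{\bf z}_\kappa,
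\end{equation}
where, with $\Gamma_\kappa$ the heat kernel on $R^N$,
\[
{\bf z}_\kappa(x)=\Grad g^\kappa(x)+\int_{R^N}\nabla^2\Gamma_\kappa(y)\big(\vu(x)-\vu(x-y)\big)f(x-y)\,{\rm d}y.
\]
The derivative of the last integral with respect to $x_i$ is the sum of $(\Grad^2f^\kappa)\partial_i\vu$ and the same integral with the kernel $\partial_i\nabla^2\Gamma_\kappa$. As $\|\vu-\vu(\cdot-y)\|_{L^2}\le|y|\|\Grad\vu\|_{L^2}$, H\"older's inequality gives, at a.e. time,
\[
\|{\bf z}_\kappa\|_{L^r}\le CJ\kappa^{-1/2},\qquad\|{\bf z}_\kappa\|_{W^{1,r}}\le CJ\kappa^{-1},\qquad J=\|g\|_{L^r}+\|\Grad\vu\|_{L^2}\|f\|_{L^q}.
\]
By Bernstein's inequality,
\[
\|{\bf z}_\kappa\|_{H^{1-s}}\le CJ\sum_{j\ge0}2^{j(1-2\vartheta)}\min\{\kappa^{-1/2},2^{-j}\kappa^{-1}\}\le CJ\kappa^{\vartheta-1}.
\]
Recall that $\vm\in L^2(Q)$, so the right-hand side of \eqref{test} is also a duality pairing. By \eqref{ms}, it is at most $C\kappa^{\vartheta-1}(\|f\|_{L^\infty L^q}+\|g\|_{L^2L^r})$ in absolute value.

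Now integrate \eqref{test} over $\kappa\in(\tau_0,\tau)$. We have $\int_{\tau_0}^\tau\Grad^2f^\kappa\,{\rm d}\kappa=\mathcal R(f^\tau-f^{\tau_0})$. For $u$ with zero mean, $\tr\mathcal Ru=u$ and $\int_\Omega\mathbb S:\mathcal Ru=\Lambda_0\int_\Omega u\,\Div\vu$. This gives \eqref{fl} with $f^{\tau_0}-f^\tau$ in place of $f-f^\tau$ on the left. Let $\tau_0\to0$, using dominated convergence for the pressure and \eqref{A4} for the other terms.
\end{proof}

\subsection{Pressure estimates}

Let $\theta=\gamma/q$ and $0\le\zeta\in C_c^\infty(0,T)$. For $k\ge1$ take
\[
f=\zeta B(\vr),\qquad B(y)=\Big(\frac{1+y}{1+y/k}\Big)^\theta.
\]
By \eqref{ren}, $g=\zeta'B(\vr)+\zeta B^\sharp(\vr)\Div\vu$. Since $B(y)+|B^\sharp(y)|\le C(1+y)^\theta$, the right-hand side of \eqref{fl} is bounded independently of $k$. Take $\tau=1$. Then $f^\tau$ is uniformly bounded, and the terms with $\Div\vu$, $bw$ and $\K$ are controlled by \eqref{A2} and \eqref{A4}, because $q>3$. Letting $k\to\infty$, we obtain
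\[
\int_Q\zeta\,p\,\vr^\theta\le C(\zeta).
\]
Near $t=0$ and $t=T$ we use the bound on $p$ in $L^\infty L^1$. Consequently,
\begin{equation}\label{equi}
\int_{\{\vr>k\}}p\to0\quad\mbox{as }k\to\infty,\ \mbox{uniformly in }\delta.
\end{equation}

\subsection{Effective viscous flux}

Consider a sequence $[\vr_n,\vu_n,b_n]$ of $\delta_n$-solutions, $\delta_n\to0$, that satisfies the above bounds uniformly and converges as in Lemma \ref{Lb}. A bar denotes the weak limit in $L^1(Q)$ along a subsequence. By \eqref{equi}, the sequence $\vr_n^\gamma$ is equi-integrable and $\delta_n\vr_n^\beta\to0$ in $L^1(Q)$. Thus $\Ov p=a\Ov{\vr^\gamma}$. The following identities, for $B(\vr)=\vr$, go back to \cite{BFM}.

\begin{Proposition}\label{Pflux}
Let $B\in C_c^\infty([0,\infty))$ and $\mathcal D_B=\Ov{B(\vr)\Div\vu}-\Ov{B(\vr)}\,\Div\vu$. Then, a.e. in $Q$,
\begin{align}
\Ov{B(\vr)w}-\Ov{B(\vr)}\,w&=\frac23\nu b\,\mathcal D_B,\label{F1}\\
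\Ov{pB(\vr)}-\Ov p\;\Ov{B(\vr)}&=\Lambda(b)\,\mathcal D_B,\qquad\Lambda(b)=\Lambda_0+\frac49\nu b^2.\label{F2}
\end{align}
\end{Proposition}

\begin{proof}
Let $\zeta\in C_c^\infty(Q)$ and $f_n=\zeta B(\vr_n)$. By \eqref{ren}, $\partial_tf_n+\Div(f_n\vu_n)=g_n$ with $g_n$ bounded in $L^2(Q)$. Hence $f_n\to f=\zeta\Ov{B(\vr)}$ in $C([0,T];H^{-1})$, and $f_n\vu_n\to f\vu$ in the sense of distributions. It follows that $\partial_tf+\Div(f\vu)=g$, where $g$ is the weak limit of $g_n$.

By \eqref{A3} and \eqref{A4}, we may test these equations with $b_n$ and $b$, respectively. Using \eqref{N3}, we get
\[
\int_Qf_n\Big(\frac23b_n\Div\vu_n-\frac{w_n}\nu\Big)=-\int_Qg_nb_n\to-\int_Qgb=\int_Qf\Big(\frac23b\,\Div\vu-\frac w\nu\Big).
\]
Since $b_n$ converges strongly and $\zeta$ is arbitrary, \eqref{F1} follows.

Next apply Lemma \ref{Lflux} to $f_n$. For fixed $\tau$, $f_n^\tau\to f^\tau$ uniformly in $Q$, and $\K_n\to\K$ in $L^{3/2}(Q)$. Therefore
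\[
\Big|\lim_{n\to\infty}\int_QF_nf_n-\int_Q\Ov Ff^\tau-\int_Q\K:\mathcal R(f-f^\tau)\Big|\le C\tau^\vartheta.
\]
Letting $\tau\to0$, we obtain $\int_QF_nf_n\to\int_Q\Ov Ff$. Together with \eqref{F1}, this is \eqref{F2}.
\end{proof}

\section{Sequential stability (compactness)}\label{S}

\begin{Proposition}\label{Pstab}
Let $\gamma>1$, and let the data $[\vr_0,\vm_0,b_0]$ be as in Theorem \ref{Tmain}. Let $[\vr_n,\vu_n,b_n]$ be $\delta_n$-solutions, $\delta_n\to0$, of mass $M$, that satisfy \eqref{ms} uniformly for some $s\in(0,1)$. Suppose that their initial data converge to $[\vr_0,\vm_0,b_0]$ in $L^1(\Omega)$ and that their initial energies are at most $E_0+o(1)$. Then a subsequence converges to a dissipative weak solution of (\ref{M1}--\ref{IC}), with $\vr_n\to\vr$ in $L^\gamma(Q)$. The limit satisfies \eqref{ren} and \eqref{ms}.
\end{Proposition}

We pass to a subsequence as in Section \ref{PP}, and denote by $\vr$ the weak limit of $\vr_n$.

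\subsection{Renormalization involving the elastic strain}

Set
\[
h=(1+b)^{3/2},\qquad\Theta=\frac1{1+b}\Big(\Div\vu+\frac3{2\nu}w\Big).
\]
Equation \eqref{N3} is equivalent to
\begin{equation}\label{h}
\partial_th+\vu\cdot\Grad h=h(\Div\vu-\Theta).
\end{equation}

\begin{Lemma}\label{Lren}
Let $\vu$, $b$ satisfy \eqref{N3} and (\ref{A2}--\ref{A4}). Let $0\le z\in L^2(Q)$ be a weak solution of $\partial_tz+\Div(z\vu)=S\in L^1(Q)$ with the initial value $z_0$. Then, for every truncation $B$,
\begin{equation}\label{renh}
\partial_t\frac{B(zh)}h+\Div\Big(\frac{B(zh)}h\vu\Big)=B'(zh)S+\frac{B^\sharp(zh)}h\Theta
\end{equation}
in the weak sense, with the initial value $B(z_0h_0)/h_0$, where $h_0=(1+b_0)^{3/2}$.
\end{Lemma}

\begin{proof}
Let $z_\kappa$ be a spatial mollification of $z$. By the commutator lemma of \cite{DL}, $\partial_tz_\kappa+\Div(z_\kappa\vu)=S_\kappa$ with $S_\kappa\to S$ in $L^1(Q)$. Both $z_\kappa$ and $b$ belong to $W^{1,1}(Q)$. The function $B(zh)/h$ has the partial derivatives $B'(zh)$ and $-B^\sharp(zh)/h^2$ with respect to $z$ and $h$, so its gradient with respect to $(z,b)$ is bounded. The chain rule and \eqref{h} give \eqref{renh} for $z_\kappa$ and $S_\kappa$. Let $\kappa\to0$.
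\end{proof}

The lemma applies to $z=\vr_n$ with $S=0$, but not yet to the limit $\vr$.

\subsection{Density oscillations}

We may assume that $(\vr_n,\Div\vu_n,w_n)$ generates a Young measure. At a point $(t,x)$, let $(X,D,W)$ be a random vector with this law, and let $\E$ denote the expectation. Since $b_n\to b$ a.e., every equi-integrable sequence $\Phi(\vr_n,\Div\vu_n,w_n,b_n)$ with continuous $\Phi$ converges weakly to $\E\Phi(X,D,W,b)$. Put
\[
Z=\frac1{1+b}\Big(D+\frac3{2\nu}W\Big),\qquad d=\big(\E[D^2+W^2]\big)^{1/2}\in L^2(Q).
\]
Then $\E X=\vr$, $\E Z=\Theta$ and
\begin{equation}\label{Z}
(\E Z^2)^{1/2}\le\frac{Cd}{1+b}.
\end{equation}
By \eqref{F1}, $\Cov(Z,B(X))=\mathcal D_B$. Hence \eqref{F2} reads $a\Cov(X^\gamma,B(X))=\Lambda(b)\Cov(Z,B(X))$. Using a countable dense set of functions $B$, we find that, for a.a. $(t,x)$,
\begin{equation}\label{cond}
\E[Z\,|\,X]-\Theta=\frac a{\Lambda(b)}\big(X^\gamma-\E X^\gamma\big).
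\end{equation}
This has two consequences. First,
\begin{equation}\label{sign}
\Cov(Z,B(X))\ge0\quad\mbox{for every bounded nondecreasing }B.
\end{equation}
Second, $(\Var X^\gamma)^{1/2}\le C(1+b)d$ by \eqref{Z}. Since $|y-y'|\le\max\{1,|y^\gamma-y'^\gamma|\}$ for $y,y'\ge0$, we have $\Var X\le1+\Var X^\gamma$. Thus $\varsigma=(\Var X)^{1/2}$ satisfies
\begin{equation}\label{maj}
(1+\varsigma)\frac d{1+b}\le C(d+d^2)\in L^1(Q).
\end{equation}
In particular, $\E X^2<\infty$ a.e.

Now apply Lemma \ref{Lren} to $\vr_n$ and let $n\to\infty$. The functions $B(\vr_nh_n)/h_n$ are bounded, and their time derivatives are bounded in $L^2H^{-1}$. They therefore converge strongly in $L^2H^{-1}$, and we may pass to the limit in their products with $\vu_n$. For every truncation $B$ we get
\begin{equation}\label{lim}
\partial_t\frac{\E B(Xh)}h+\Div\Big(\frac{\E B(Xh)}h\vu\Big)=\frac{\E[B^\sharp(Xh)Z]}h,
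\end{equation}
with the initial value $B(\vr_0h_0)/h_0$.

We claim that the limit density satisfies
\begin{equation}\label{limren}
\partial_t\frac{B(\vr h)}h+\Div\Big(\frac{B(\vr h)}h\vu\Big)=\frac{B^\sharp(\vr h)}h\Theta
\end{equation}
with the same initial value. To see this, let $B_j(y)=jy/(j+y)$. Then $0\le B_j'\le1$ and $0\le B_j^\sharp\le B_j\le y$. Moreover, $B_j(y)\to y$ and $B_j^\sharp(y)\to0$ as $j\to\infty$. By \eqref{lim}, Lemma \ref{Lren} applies to
\[
z_j=\frac{\E B_j(Xh)}h,\qquad S_j=\frac{\E[B_j^\sharp(Xh)Z]}h.
\]
Since $z_j\to\vr$ a.e., it suffices to show that $B'(z_jh)S_j\to0$ in $L^1(Q)$. By \eqref{Z},
\[
|S_j|\le\frac{Cd}{1+b}\cdot\frac{(\E[B_j^\sharp(Xh)^2])^{1/2}}h.
\]
The last factor tends to zero a.e., because $\E X^2<\infty$. It is also at most $z_j+\varsigma$, because $B_j^\sharp\le B_j$ and the map $X\mapsto B_j(Xh)/h$ is $1$-Lipschitz. As $h\ge1$, we have $|B'(z_jh)|(z_j+\varsigma)\le C(1+\varsigma)$. Thus \eqref{maj} provides an integrable majorant, and \eqref{limren} follows.

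Next choose, for $k>1$, the truncation
\[
B(y)=y\log\frac{k+y}{1/k+y},\qquad B^\sharp(y)=\frac{y^2}{1/k+y}-\frac{y^2}{k+y}.
\]
Here $0\le(B^\sharp)'\le1$, and $B$ is concave since $(B^\sharp)'=-yB''$. Subtract \eqref{lim} from \eqref{limren}, integrate, and use \eqref{sign}. For a.a. $t$ we obtain
\begin{equation}\label{comp}
\int_\Omega\frac{B(\vr h)-\E B(Xh)}h(t,\cdot)\le\int_Q\frac{|B^\sharp(\vr h)-\E B^\sharp(Xh)|}h\,|\Theta|.
\end{equation}
Let $k\to\infty$. Then $B^\sharp(y)\to y$, so the integrand on the right tends to zero a.e. It is bounded by $\varsigma|\Theta|$, which is integrable by \eqref{Z} and \eqref{maj}. The integrand on the left is nonnegative. Since $B(y)-y\log k\to-y\log y$, it tends to $\E[X\log X]-\vr\log\vr$. By Fatou's lemma, this limit vanishes a.e. in $Q$. Strict convexity forces $X=\vr$ almost surely. Hence $\vr_n\to\vr$ in measure, and by \eqref{equi},
\begin{equation}\label{strong}
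\vr_n\to\vr\ \mbox{in }L^\gamma(Q),\qquad p_{\delta_n}(\vr_n)\to a\vr^\gamma\ \mbox{in }L^1(Q).
\end{equation}

\subsection{Passage to the limit}

The momentum equation bounds $\partial_t\vm_n$ in $L^{5/3}H^{-3}$. By \eqref{ms} and the Aubin--Lions lemma, $\vm_n\to\vm$ in $L^2H^{-1}$. The convergence is also weak in $L^{2\gamma/(\gamma+1)}(Q)$. From \eqref{A1} we have
\[
\|\vm_n-\min\{\vr_n,k\}\vu_n\|_{L^1(Q)}\le Ck^{(1-\gamma)/2}.
\]
Letting first $n\to\infty$ and then $k\to\infty$, we find $\vm=\vr\vu$.

The energy is a convex, lower semicontinuous function of $(\vr,\vm,b,\Grad b)$, and the dissipation is convex in $(\Grad\vu,w)$. Therefore \eqref{EI} passes to the limit after integration against nonnegative functions of time. In particular, $|\vm||\vu|\in L^\infty L^1$.

For smooth $\phi$, the duality between $H^{-1}$ and $H^1$ gives
\[
\int_Q\phi\,m_{n,i}v_{n,j}\to\int_0^T\langle m_i,\phi v_j\rangle\dt.
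\]
The limit equals $\int_Q\phi\,m_iv_j$. Indeed, mollification shows this when $v_j$ is cut off at the levels $\pm k$. The cut-off functions converge to $v_j$ in $L^2H^1$, and dominated convergence applies to the integrals. As $\vr_n\vu_n\otimes\vu_n$ is bounded in $L^1(Q)$, it converges to $\vr\vu\otimes\vu$ against all continuous functions on $\Ov Q$.

Together with Lemma \ref{Lb} and \eqref{strong}, this allows us to pass to the limit in all parts of Definition \ref{D1} and in \eqref{ren}. Proposition \ref{Pstab} is proved.

\section{Approximation scheme}\label{AS}

It remains to construct $\delta$-solutions. We use the scheme of \cite{BFM}. As the theorem there is stated for a pure power law, we give the argument for $p_\delta$. In Sections \ref{AS1} and \ref{AS2}, $\delta$ is fixed and constants may depend on it. The data are smooth, with $\vr_0>0$ and $b_0>0$.

Let $\Pi_n$ be the $L^2$-projection onto the space $Y_n$ of vector valued trigonometric polynomials of degree at most $n$. For $0<\ep\le1$ we look for $\vu(t)\in Y_n$, $\vr$ and $b$ satisfying \eqref{N3} and
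\begin{gather}
\partial_t\vr+\Div(\vr\vu)=\ep\Del\vr,\label{E1}\\
\Pi_n\big[\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\Grad p_\delta(\vr)-\Div\G-\ep\Del(\vr\vu)\big]=0,\label{E2}
\end{gather}
with $\vr(0)=\vr_0$, $b(0)=b_0$ and $\Pi_n(\vr\vu)(0)=\Pi_n\vm_0$.

\subsection{Solvability of the Galerkin approximation}\label{AS1}

Given $\vu\in C([0,T];Y_n)$, equations \eqref{E1} and \eqref{N3} are parabolic, with coefficients that are smooth in $x$. Let $b_\circ$ be the zero of the increasing function $e'$, and let $K(t)=\exp\int_0^t\|\Div\vu\|_{L^\infty}$. The maximum principle gives
\[
\frac{\min\vr_0}K\le\vr\le K\max\vr_0,\qquad\frac{\min\{b_\circ,\min b_0\}}K\le b\le K\max\{b_\circ,\max b_0\}.
\]
Hence both equations have unique classical solutions on $[0,T]$. For every $k$, these depend on $\vu$ in a locally Lipschitz way as elements of $C([0,t];H^k)$, with a Lipschitz constant $O(t)$. The map $\vu\mapsto\Pi_n(\vr\vu)$ is invertible on $Y_n$. Thus the time-integrated form of \eqref{E2} has a local solution by the contraction principle, as in \cite[Chapter 7]{EF}.

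Multiply \eqref{E2} by $\vu$, \eqref{E1} by $\Psi_\delta'(\vr)-\frac12|\vu|^2$, and \eqref{N3} by $w$. Since $\Div\K=w\Grad b$, the coupling terms cancel and
\begin{multline*}
\frac{\rm d}{{\rm d}t}\int_\Omega\Big[\frac12\vr|\vu|^2+\Psi_\delta(\vr)+\frac\sigma2|\Grad b|^2+e(b)\Big]\\
+\int_\Omega\Big(\mathbb S:\Grad\vu+\frac{w^2}\nu+\ep\vr|\Grad\vu|^2+\ep\Psi_\delta''(\vr)|\Grad\vr|^2\Big)=0.
\end{multline*}
The initial kinetic energy is at most $\int_\Omega|\vm_0|^2/(2\vr_0)$, because $\vu(0)$ is the projection of $\vm_0/\vr_0$ onto $Y_n$ in $L^2(\vr_0\,{\rm d}x)$. The energy balance bounds $K$, and then $\vu$ in $Y_n$. So the solution exists on $[0,T]$.

The bounds (\ref{A1}--\ref{A4}) hold uniformly in $n$ and $\ep$. From the energy balance, and from \eqref{E1} multiplied by $\vr$, we also get
\begin{equation}\label{E3}
\|\vr\|_{L^\infty L^\beta}+\|\vm\|_{L^2(Q)}+\sqrt\ep\,\|\Grad\vr\|_{L^2(Q)}+\sqrt\ep\,\|\Grad\vr^{\beta/2}\|_{L^2(Q)}\le C.
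\end{equation}
Multiplying \eqref{E1} by $1+\log\vr$ gives
\begin{equation}\label{E4}
\int_\Omega\vr\log\vr\,(t,\cdot)+\int_0^t\!\!\int_\Omega\vr\,\Div\vu\le\int_\Omega\vr_0\log\vr_0.
\end{equation}

Let $n\to\infty$ with $\ep$ fixed. By \eqref{E3}, the densities are bounded in $L^{5\beta/3}(Q)$, and by the Aubin--Lions lemma they converge strongly in $L^\beta(Q)$. For each $k$, the functions $\Pi_k\vm_n$, $n\ge k$, are equicontinuous in time. Hence $\vm_n$ converges strongly in $L^2H^{-1}$, which identifies the convective term. With Lemma \ref{Lb}, we obtain a solution $[\vr_\ep,\vu_\ep,b_\ep]$ of \eqref{N3}, \eqref{E1} and of \eqref{E2} without the projection, the last two in the weak sense. It satisfies the energy inequality, \eqref{E3} and \eqref{E4}, and $p_\delta(\vr_\ep)\in L^{5/3}(Q)$.

\subsection{Vanishing viscosity limit}\label{AS2}

Let $\ep\to0$ along a subsequence. By \eqref{E3} and the equations, $\vr_\ep\to\vr$ in $C([0,T];H^{-1})$ and $\vm_\ep\to\vr\vu$ in $L^2H^{-1}$. The terms containing $\ep$ vanish, and Lemma \ref{Lb} applies. Only the pressure has to be identified.

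We repeat the arguments of Section \ref{PP} with $s=3/4$, $q=\beta$ and $f=\zeta\vr_\ep$, $\zeta\in C_c^\infty(Q)$. The bound \eqref{ms} follows from \eqref{E3}. We have
\[
\partial_tf+\Div(f\vu_\ep)=g+\ep\zeta\Del\vr_\ep,\qquad g=\vr_\ep(\partial_t\zeta+\vu_\ep\cdot\Grad\zeta),
\]
with $g$ bounded in $L^2(Q)$. After integration over $\kappa\in(\tau_0,\tau)$, identity \eqref{test} contains the two additional terms
\[
\ep\int_Q\vm_\ep\cdot\Grad(f^\tau-f^{\tau_0}),\qquad\ep\int_Q\vm_\ep\cdot\Grad\Del^{-1}\big[(\zeta\Del\vr_\ep)^\tau-(\zeta\Del\vr_\ep)^{\tau_0}\big].
\]
Both are bounded by $C\ep\|\vm_\ep\|_{L^2(Q)}\|\vr_\ep\|_{L^2H^1}\le C\sqrt\ep$. The limit $\tau_0\to0$ is justified by $p_\delta(\vr_\ep)\in L^{5/3}(Q)$. Thus \eqref{fl} holds with an additional error $O(\sqrt\ep)$.

Taking $\tau=1$ and $\zeta=\zeta(t)\ge0$, we see that $\vr_\ep$ is bounded in $L^{\beta+1}(I\times\Omega)$ for every compact interval $I\subset(0,T)$. With \eqref{A1}, this makes $p_\delta(\vr_\ep)$ equi-integrable in $Q$.

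The proof of Proposition \ref{Pflux} now applies with $B(\vr)=\vr$. Testing with $b_\ep$ produces one more term, $\ep\int_Q\Grad\vr_\ep\cdot\Grad(\zeta b_\ep)=O(\sqrt\ep)$. In the limit $\tau\to0$ we use $f\in L^{\beta+1}$ and $\Ov F\in L^{1+1/\beta}$, locally in time. For $\zeta\ge0$ we obtain
\[
\int_Q\zeta\Lambda(b)\big(\Ov{\vr\,\Div\vu}-\vr\,\Div\vu\big)=\lim_{\ep\to0}\int_Q\zeta\big(p_\delta(\vr_\ep)-p_\delta(\vr)\big)(\vr_\ep-\vr)\ge0.
\]
Hence $\Ov{\vr\,\Div\vu}\ge\vr\,\Div\vu$ a.e. Since $\vr\in L^\infty L^\beta$, the limit satisfies \eqref{E4} with equality, by \cite{DL}. Comparing this with the limit of \eqref{E4}, we find
\[
\int_\Omega\big(\Ov{\vr\log\vr}-\vr\log\vr\big)(t,\cdot)\le0\quad\mbox{for a.a. }t.
\]
Therefore $\vr_\ep\to\vr$ in measure and $p_\delta(\vr_\ep)\to p_\delta(\vr)$ in $L^1(Q)$. The energy inequality is preserved by lower semicontinuity. So $[\vr,\vu,b]$ is a $\delta$-solution.

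\subsection{Vanishing artificial pressure}

Let the data be as in Theorem \ref{Tmain}. Regularize them by the heat semigroup to $[\vr_0^\kappa,\vm_0^\kappa,b_0^\kappa]$, where $\kappa=\kappa(\delta)\to0$ so slowly that $\delta\int_\Omega(\vr_0^\kappa)^\beta\to0$. The regularized data are smooth, have mass $M$, satisfy $\vr_0^\kappa>0$ and $b_0^\kappa>0$, and converge in $L^1(\Omega)$. By convexity of the energy and Jensen's inequality, their energy is at most $E_0+o(1)$.

By Proposition \ref{Pm}, the corresponding $\delta$-solutions satisfy \eqref{ms} uniformly in $\delta$. Proposition \ref{Pstab} yields a dissipative weak solution satisfying \eqref{ren} and, if $N=3$, \eqref{mom}. This proves Theorem \ref{Tmain}.

\end{document}
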